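\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Dec}{{\rm Dec}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{The Entanglement Threshold for Energy Independent Tomography of Gaussian States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bosonic Gaussian state on $m$ modes can be learned from a number of copies independent of its energy, provided that enough copies are measured jointly. We prove that this is possible if and only if one can measure $2m$ copies at a time. For centered states the threshold is $2m-1$. The measurements are arbitrary and may be chosen adaptively. For single copy measurements and energy at most $E$, we show that the cost of the energy is $(2m+O(1))\log_2\log E$ copies as $E\to\infty$. This determines the single copy sample complexity up to a constant factor.
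\end{abstract}
\maketitle

\section*{Introduction}
Let $\hat r=(\hat q_1,\hat p_1,\ldots,\hat q_m,\hat p_m)$ be the canonical operators on $L^2(\R^m)$, with $[\hat r_i,\hat r_j]=i\Omega_{ij}$. Let $\rho(\mu,\Sigma)$ be the Gaussian state with mean $\mu$ and covariance matrix $\Sigma$, where $\Sigma+\frac i2\Omega\geq0$. Its energy is $\frac12(\tr\,\Sigma+|\mu|^2)$. It is called centered if $\mu=0$.

A $k$-copy protocol is a sequence of measurements, each made on a block of at most $k$ fresh copies of an unknown state. Each measurement is an arbitrary POVM and may depend on all earlier outcomes. Only classical information is kept between blocks. Let $N_k(m,E,\eps)$ be the least number of copies with which such a protocol learns every Gaussian state of energy at most $E$ to trace distance $\eps$, with probability at least $\frac23$. Let $N^0_k(m,E,\eps)$ be the same number for centered states.

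A classical normal distribution can be learned from a number of samples that does not depend on its parameters. The quantum problem is more delicate. Bittel, Mele, Eisert and Mele gave a single copy protocol whose cost grows essentially like $m\log\log E$ (\cite{bmem}). Chen, Gong, Ye and Zhang proved that $\Omega(\log\log E)$ copies are necessary if all measurements are Gaussian (\cite{cgyz}). With a joint non-Gaussian measurement on all copies, $O(m^2/\eps^2)$ copies suffice at every energy (\cite{cfg}, and \cite{cgyz} for pure states). It was asked in \cite{cgyz} whether measurements on a few copies can remove the energy dependence for general Gaussian states. Our main theorem answers this question.

\begin{Theorem}\label{main1}
Let $m\geq1$ and $0<\eps\leq\frac14$.
\begin{enumerate}
\item If $k<2m$, then $N_k(m,E,\eps)\to\infty$ as $E\to\infty$.
\item If $k\geq2m$, then one protocol works for all $E$, and $N_k(m,E,\eps)\leq C_m+Cm^3/\eps^2$.
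\end{enumerate}
Both statements hold for $N_k^0$ with $2m-1$ in place of $2m$. Here $C$ is absolute and $C_m$ depends only on $m$.
\end{Theorem}

The closest earlier result is due to Rubin (\cite{ru}). He showed that blocks of $4m+6$ copies suffice, with $O(m^3/\eps^2)$ copies in total. He also proved the case $m=1$ of (2), extending a result of \cite{cgyz} for pure states, and he showed that smaller blocks suffice for pure states and for states of bounded temperature. Three cases are listed there as open: a fixed $k$ as $m$ grows, single copies of general centered states, and single copies of pure states with unknown mean. We shall see that energy independence fails in all three. To our knowledge, no lower bound growing with $E$ was known for adaptive protocols with unrestricted measurements, even for $k=1$. We make no attempt to optimize $C_m$.

Here is the plan of the paper. In Section 1, we recall the unsqueezing procedure and reduce the lower bounds to the estimation of a quadratic phase. In Section 2, we deduce from decoupling for the paraboloid that the likelihood function of any measurement is, on average, spread out over small cubes (Theorem \ref{flat}). In Section 3, this gives a recursive bound on the success probability with small blocks (Theorem \ref{small}). In Section 4, we treat single copies more precisely. Roughly speaking, $2m-3$ consecutive measurements can at best take the square root of the uncertainty (Theorem \ref{single}).

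In Section 5, we use Howe's duality to compute a Hermitian form obtained by averaging over a Heisenberg group (Theorem \ref{isometry}). In Section 6, this computation yields a measurement on $2m-1$ centered copies whose outcome is a line in $\R^{2m}$. A bounded number of these lines determines $\Sigma$ up to a scalar and a bounded distortion.

Section 7 assembles the results. For single copies we obtain the following.

\begin{Theorem}\label{main2}
Let $0<\eps\leq\frac14$ and $E\geq16m$. For $m\geq2$,
\begin{align*}
N_1^0(m,E,\eps)&\geq(2m-3)\big(\log_2\log E-C\log(m\log\log E)\big),\\
N_1(m,E,\eps)&\leq(2m+1)\log_2\log E+Cm^3/\eps^2,
\end{align*}
with $C$ absolute. For $m=1$ the upper bound also holds, and $(\frac12-o(1))\log_2\log E$ copies are necessary, even for pure states with unknown mean.
\end{Theorem}

Together with the lower bound of Chen, Mele, Mele and Preskill (\cite{cmmp}), this gives $N_1=\Theta(m^3/\eps^2+m\log\log E)$ for large $m$ and small $\eps$. See Corollary \ref{theta}.

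\subsection{Notations}
Write $\avg_Q$ for the Lebesgue average over a set $Q$. Cubes are parallel to the axes. A dyadic number is an integral power of $2$. Distances between probability laws are $L^1$ distances. Inequalities between Hermitian matrices refer to the positive semidefinite order. The letter $C$ denotes a positive constant that may change from line to line. {\bf In Sections 4 and 7, $C$ is absolute. Elsewhere it may depend on $m$ and $k$.}

By Naimark's theorem and the spectral theorem, every POVM on a separable Hilbert space $\mc H$ is a coarse graining of a measurement of the following form. There is an isometry $V:\mc H\to L^2(Z,dz)$, and the outcome in the state $\Psi$ has density $|V\Psi(z)|^2$. {\bf In the lower bounds, all measurements are taken in this form.}

\section{Gaussian States and Quadratic Phases}
\subsection{Unsqueezing}
For $\Theta>0$, put $\Theta^\vee=\frac14\Omega\Theta^{-1}\Omega^T$. The condition $\Sigma+\frac i2\Omega\geq0$ is equivalent to $\Sigma>0$ and $\Sigma^\vee\leq\Sigma$. The covariance matrices of pure states are the matrices $\frac12SS^T$ with $S$ symplectic. For each such matrix $V$, there is a single copy Gaussian measurement whose outcome has the normal law $\mc N(\mu,\Sigma+V)$. Let $\#$ denote the geometric mean of positive matrices. It is monotone in both variables and commutes with congruences.

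\begin{Lemma}\label{mean}
If $\alpha\Sigma\leq\Theta\leq\beta\Sigma$ with $\alpha>0$, then $\Theta\#\Theta^\vee$ is a pure covariance matrix, and $\Theta\#\Theta^\vee\leq\sqrt{\beta/\alpha}\,\Sigma$.
\end{Lemma}
Proof: Let $\Theta=S\nu S^T$ be the Williamson form. Then $\Theta^\vee=\frac14S\nu^{-1}S^T$, so $\Theta\#\Theta^\vee=\frac12SS^T$. The inequality follows from $\Theta^\vee\leq\alpha^{-1}\Sigma^\vee\leq\alpha^{-1}\Sigma$. $\Box$

\begin{Theorem}[\cite{bmem}, Theorem 14]\label{bmem}
Let $K\geq100$. There is a single copy protocol that learns every $\rho(\mu,\Sigma)$ with $\|\Sigma^{-1}\|\leq K$ to trace distance $\eps$, with probability at least $0.9$, from
$$O\big(m^3/\eps^2+(m+\log\log\log K)\log\log K\big)$$
copies.
\end{Theorem}
This theorem also applies whenever we know a symplectic $S$ with $SS^T\leq K\Sigma$. One first applies the Gaussian unitary attached to $S^{-1}$.

\subsection{The Labelled Model}
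Let $x'$ be a standard normal vector in $\R^{2m-2}$. {\bf In the centered case, put $d=2m-2$ and $x=x'$. In the general case, put $d=2m-1$ and $x=(1,x')$.} We assume $d\geq1$. For a unit vector $\phi\in L^2(\R)$, let
$$\psi_{a,b}(q)=e^{i(aq^2+bq)}\phi(q).$$

\begin{Definition}
In the labelled model, $\phi$ is known and supported in $[-1,1]$, and $(a,c)\in\R\times\R^d$ is unknown. A sample consists of a fresh label $x$, which is revealed, and one copy of $\psi_{a,c\cdot x}$. Measurements may depend on the labels.
\end{Definition}

\begin{Lemma}\label{reduction}
Let $A\geq1$. Suppose that $N_k(m,3mA^2,\frac14)\leq N$, or that $N_k^0(m,3mA^2,\frac14)\leq N$ in the centered case. Put $w=8\sqrt m\log(12N)$. Then for some $\phi$ there is a $k$-copy protocol with $N$ samples in the labelled model whose output $\hat a$ satisfies
$$\Pr(|\hat a-a|\leq w)\geq\tfrac12\qquad\big((a,c)\in[0,A)^{1+d}\big).$$
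\end{Lemma}
Proof: We may assume $A\geq w$. Put $B^2=2\log(12N)$, so that $1\leq B\leq A$. First take $\phi$ proportional to $e^{-B^2q^2/2}$. Given a sample, prepare modes $2,\ldots,m$ in the coherent state with mean $Ax'$, and forget $x$. The resulting state $\rho_{a,c}$ is Gaussian. Its Wigner function is the law of
$$q_1=g_1/B,\qquad p_1=Bg_2+2aq_1+c\cdot x,\qquad r'=Ax'+g',$$
where $g_1,g_2$ and the entries of $g'$ are independent $\mc N(0,\frac12)$ variables. Its energy is at most $3mA^2$, and it is centered in the centered case.

Write $c\cdot x=c_0+c'\cdot x'$, and consider the observable
$$O=\hat p_1-2a\hat q_1-c_0-c'\cdot\hat r'/A.$$
In $\rho_{a,c}$ it is normal with mean $0$ and variance at most $mB^2$. In $\rho_{\tilde a,\tilde c}$ it is normal with variance at least $2(a-\tilde a)^2/B^2$. Suppose that $|a-\tilde a|>w=4\sqrt mB^2$. Then the event $|O|\leq3\sqrt mB$ has probability at least $0.99$ in the first state and at most $0.43$ in the second. So their trace distance exceeds $\frac12$. Hence tomography to accuracy $\frac14$ determines $a$ within $w$.

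Finally, replace $\phi$ by its normalized restriction to $[-1,1]$. Each sample moves by at most $e^{-B^2/2}=1/(12N)$ in trace distance. The success probability therefore stays above $\frac12$. $\Box$

\section{Flatness of Likelihood Functions}
{\bf Fix $k\geq1$ and put $p=2+2/k$.}

\subsection{Decoupling}
For a dyadic cube $\tau\subseteq[-1,1]^k$ of side $\delta$ and center $q_\tau$, let
$$B_\tau=\{(s,q):\ |q-q_\tau|_\infty\leq C_0\delta,\ \ |s+|q_\tau|^2-2q_\tau\cdot q|\leq C_0\delta^2\}.$$
Here $C_0$ is a large constant depending on $k$. This box contains the piece $\{(|q|^2,q):q\in\tau\}$ of the paraboloid.

\begin{Theorem}[Bourgain--Demeter \cite{bd}]\label{dec}
Let $\tau$ run over the dyadic cubes of side $\delta$ in $[-1,1]^k$. Let $F_\tau\in L^p(\R^{1+k})$ have Fourier support in $B_\tau$. Then
$$\Big\|\sum_\tau F_\tau\Big\|_p^2\leq\Dec(1/\delta)\sum_\tau\|F_\tau\|_p^2,$$
where $\Dec(R)\leq C_\eta R^\eta$ for every $\eta>0$. For $k=1$, $\Dec$ is bounded.
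\end{Theorem}
The last assertion is the classical $L^4$ estimate of Fefferman and C\'ordoba (\cite{de}, Chapter 3). If all the cubes $\tau$ lie in a dyadic cube of side $\delta_0$, parabolic rescaling replaces the constant by $\Dec(\delta_0/\delta)$.

\subsection{A Flatness Theorem}
Let $\varphi\in L^2(\R^k)$ be a unit vector supported in $[-1,1]^k$. For $P=(a,b)\in\R\times\R^k$, put
$$\Psi_P(q)=e^{i(a|q|^2+b\cdot q)}\varphi(q).$$
A measurement $V$ has likelihood $\ell_z(P)=|V\Psi_P(z)|^2$. Define
$$M_R\ell_z(P)=\Big(\avg_{P+[-R,R]^{1+k}}\ell_z^{p/2}\Big)^{2/p}.$$

\begin{Theorem}\label{flat}
There is a nondecreasing function $\Gamma\geq1$, depending only on $k$, such that
$$\avg_{P\in Q}\int M_R\ell_z(P)\,dz\leq\Gamma(R)$$
for every measurement, every dyadic $R\geq2$ and every cube $Q$ of side $R^2$. It satisfies $\Gamma(R)\leq C_\eta R^\eta$ for all $\eta>0$. If $\Dec$ is bounded, in particular if $k=1$, then $\Gamma(R)\leq(2\log_2R)^C$.
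\end{Theorem}
We iterate decoupling along longer and longer tubes, in the manner of the refined decoupling of \cite{giow}.

Proof: Put $u_\tau(z,P)=V(1_\tau\Psi_P)(z)$. Since $V$ is an isometry,
\begin{equation}\label{mass}
\int|u_\tau(z,P)|^2dz=\|1_\tau\varphi\|^2\qquad(P\in\R^{1+k}).
\end{equation}
For a parallelepiped $T$ centered at $0$, write $\|u\|_{P+T}=(\avg_{P+T}|u|^p)^{1/p}$ and
$$G(\tau,T)=\sup_Q\ \avg_{P\in Q}\int\|u_\tau(z,\cdot)\|_{P+T}^2\,dz.$$
The supremum is over all cubes of side $R^2$. For $\tau$ of side $\delta\in[1/R,1]$, let
$$T_\tau=\{(\alpha,\beta):\ |\alpha|\leq R/\delta,\ \ |\beta+2\alpha q_\tau|_\infty\leq R\}.$$
Fix a Schwartz function $\chi$ with $|\chi|\geq1$ on $[-1,1]^{1+k}$ and Fourier support in $[-1,1]^{1+k}$. Put $\chi_\tau(\alpha,\beta)=\chi(\alpha\delta/R,(\beta+2\alpha q_\tau)/R)$. Its Fourier support lies in
\begin{equation}\label{spec}
\{(s,q):\ |q|_\infty\leq1/R,\ \ |s-2q_\tau\cdot q|\leq\delta/R\}.
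\end{equation}
The isometry $V$ commutes with the Fourier transform in $P$. So for $\tau'\subseteq\tau$ and almost every $z$, the function $u_{\tau'}(z,\cdot)\chi_\tau(\cdot-P)$ is in $L^2$, with Fourier support in the sum of (\ref{spec}) and the piece of the paraboloid over $\tau'$.

\begin{enumerate}
\item {\it If $T\subseteq2T_\tau$, then $G(\tau,T)\leq CG(\tau,T_\tau)$.} Let $h(P)=\|u\|^2_{P+T}$. By Jensen's inequality,
$$\avg_{P+T_\tau}h\leq\Big(\frac1{|T_\tau|}\int_{P+3T_\tau}|u|^p\Big)^{2/p}\leq\sum_n\|u\|^2_{P+P_n+T_\tau},$$
where the $3^{1+k}$ translates $P_n+T_\tau$ tile $3T_\tau$. Moreover $\int_Qh\leq\int_{Q+T_\tau}(\avg_{P+T_\tau}h)\,dP$, and $Q+T_\tau$ is covered by $C$ cubes of side $R^2$. Now integrate over $z$.

\item {\it If $\delta=1/R$, then $G(\tau,T_\tau)\leq C\|1_\tau\varphi\|^2$.} In this case $u_\tau\chi_\tau(\cdot-P)$ has Fourier support in $B_\tau$, and $|B_\tau|\leq C/|T_\tau|$. Bernstein's inequality gives
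$$\|u_\tau\|^2_{P+T_\tau}\leq C|T_\tau|^{-1}\|u_\tau\chi_\tau(\cdot-P)\|_2^2.$$
Integrate over $z$ and use (\ref{mass}).

\item Let $\delta=2^j/R$ with $j\geq1$. Divide $\tau$ into cubes $\tau'$ of side $\delta'=2^{\lfloor j/2\rfloor}/R$. Then $\delta'\geq1/R$ and $\delta'^2\geq\delta/(2R)$. By (\ref{spec}), $u_{\tau'}\chi_\tau(\cdot-P)$ has Fourier support in $B_{\tau'}$. Theorem \ref{dec} and the rapid decay of $\chi$ give
$$\|u_\tau\|^2_{P+T_\tau}\leq C\,\Dec(\delta/\delta')\sum_{\tau'}\sum_{n\in\mathbb Z^{1+k}}(1+|n|)^{-k-2}\|u_{\tau'}\|^2_{P+P_n+T_\tau},$$
where now the translates $P_n+T_\tau$ tile $\R^{1+k}$. Since $T_\tau\subseteq2T_{\tau'}$, Step (1) yields
$$G(\tau,T_\tau)\leq C\,\Dec(\delta/\delta')\sum_{\tau'}G(\tau',T_{\tau'}).$$
\end{enumerate}
For each of the $2^k$ cubes $\tau$ of side $1$, we have $[-R,R]^{1+k}\subseteq2T_\tau$. By Step (1), the quantity to be bounded is at most $C\sum_\tau G(\tau,T_\tau)$. Apply Step (3) until $\delta=1/R$, and then apply Step (2). There are at most $1+\log_2\log_2R$ iterations, and the product of the ratios $\delta/\delta'$ is $R$. Both bounds on $\Gamma$ follow. $\Box$

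\section{Small Blocks: Impossibility Theorem}
\subsection{A Recursion for the Success Probability}
Consider the labelled model with blocks of exactly $d$ samples. Smaller blocks can be padded with unused samples. Fix $\phi$ and $w$. {\bf Let $S_t(R)$ be the supremum of $\Pr(|\hat a-a|\leq w)$ over all protocols with $t$ blocks and all cubes of side $R$, where $(a,c)$ is uniform in the cube.} Clearly $S_0(R)\leq2w/R$. Let $\Gamma$ be the function of Theorem \ref{flat} for $k=d$.

\begin{Proposition}\label{recursion}
There is $\gamma\in(0,\frac12]$, depending only on $m$, such that for dyadic $R\geq2$,
$$S_t(R^2)\leq C\,\Gamma(R)\,S_{t-1}(R)^\gamma.$$
For $m=1$ we may take $\gamma=\frac12$.
\end{Proposition}
Proof: Let $\theta=(a,c)$ be uniform in a cube $Q$ of side $R^2$. Divide $Q$ into cubes $Q'$ of side $R$. Let $X$ be the $d\times d$ matrix whose rows are the labels of the first block. It is almost surely invertible. Put $L\theta=(a,Xc)$ and $\kappa=\max(\|X\|,\|X^{-1}\|)$. The first block is in the state $\Psi_{L\theta}$, with $\varphi=\phi^{\otimes d}$.

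Fix $X$. Let $s_z(\theta)\in[0,1]$ be the success probability of the remaining protocol after the outcome $z$. By definition, $\avg_{Q'}s_z\leq S_{t-1}(R)$. The exponent conjugate to $p/2$ is $d+1$. By H\"older's inequality,
$$\avg_{\theta\in Q'}\ell_z(L\theta)s_z(\theta)\leq\Big(\avg_{LQ'}\ell_z^{p/2}\Big)^{2/p}S_{t-1}(R)^{1/(d+1)}.$$
Cover $L[-R,R]^{1+d}$ by $C\kappa^d$ cubes $P_n+[-R,R]^{1+d}$. Since $|\det L|\geq\kappa^{-d}$, the first factor on the right is at most $C\kappa^d\sum_nM_R\ell_z(L\theta+P_n)$ for every $\theta\in Q'$. The set $LQ$ has volume at least $\kappa^{-d}|Q|$ and is covered by $C\kappa^d$ cubes of side $R^2$. Integrate over $z$, average over $Q$, and apply Theorem \ref{flat}. The success probability given $X$ is at most
$$\min\big(1,\ C\kappa^{4d}\,\Gamma(R)\,S_{t-1}(R)^{1/(d+1)}\big).$$
Now $\det X$ is a nonzero polynomial in normal variables, so it has a finite negative moment (\cite{cw}). By Cramer's rule, $\Ex\,\kappa^{4d\gamma'}<\infty$ for some $\gamma'\in(0,1]$. Use $\min(1,v)\leq v^{\gamma'}$ and take $\gamma=\gamma'/(d+1)$. If $m=1$, then $d=1$ and $X=1$, so we may take $\gamma'=1$. $\Box$

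\subsection{Dependence on the Energy}
\begin{Theorem}\label{small}
As $E\to\infty$, we have $N_{2m-1}(m,E,\frac14)\to\infty$, and $N^0_{2m-2}(m,E,\frac14)\to\infty$ for $m\geq2$. For $m=1$, single copy protocols need $(\frac12-o(1))\log_2\log E$ copies, even on pure states.
\end{Theorem}
Proof: Let $R\geq2$ be dyadic and $A=R^{2^N}$. Suppose that $N$ copies suffice at energy $3mA^2$. There are at most $N$ blocks. Since $\sum_{j\geq0}\gamma^j\leq2$, Lemma \ref{reduction} and Proposition \ref{recursion} give
\begin{equation}\label{iterated}
\tfrac12\leq S_N(A)\leq(C\,\Gamma(A))^2\,(2w/R)^{\gamma^N}.
\end{equation}
Fix $N$, and use $\Gamma(A)\leq C_\eta A^\eta$ with $2^{N+1}\eta<\gamma^N$. The right side tends to $0$ as $R\to\infty$. So no fixed $N$ suffices at all energies.

Let $m=1$. The states $\rho_{a,c}$ are then pure. Suppose that $N\leq\frac12\log_2\log E$ copies suffice, with $E$ large. Take the largest dyadic $R$ with $3A^2\leq E$. Then $\log(R/2w)\geq2^{-N-2}\log E$ and $\log\Gamma(A)\leq C\log\log E$. With $\gamma=\frac12$, (\ref{iterated}) gives $4^{-N}\log E\leq C\log\log E$. $\Box$

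\begin{Remark}
If $\Dec$ is bounded for $k=d$, the last argument gives a lower bound $c_m\log\log E$ for blocks of $d$ copies. The exponent $2+2/k$ is subcritical, and decoupling without loss in the subcritical range has been announced in \cite{ld}. None of our theorems depends on it.
\end{Remark}

\section{Single Copies: The Dependence on the Number of Modes}
{\bf In this section we use the centered labelled model with $m\geq2$. Put $t=d-1=2m-3$. The function $\Gamma$ is that of Theorem \ref{flat} for $k=1$.} Group the samples into batches of $t$. The labels $x_1,\ldots,x_t$ of a batch are the rows of a $t\times d$ standard normal matrix $X$, which we reveal at the start of the batch. Put $b=Xc$. The samples are measured one at a time, adaptively, with outcomes $z=(z_1,\ldots,z_t)$.

\subsection{Two Smoothing Lemmas}
The first lemma is a variant of Kaufman's proof of the projection theorem (\cite{ka}).

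\begin{Lemma}\label{projection}
Let $0\leq g\leq W$ on a cube $Q\subseteq\R^d$ of side $r$, where $W$ is a constant. Let $L$ be a positive integer, and let $\bar g$ be obtained by averaging $g$ over the subcubes of side $r/L$. Then the push-forward by $X$ satisfies
$$\Ex\,\|X_*(g-\bar g)\|_1\leq2\sqrt{d/L}\;W|Q|.$$
\end{Lemma}
Proof: We may take $r=W=1$. Put $h=g-\bar g$, so that $\|h\|_2\leq1$. Use the Fourier kernel $e^{-2\pi i\zeta\cdot c}$. If $F$ has Fourier support in $|\zeta|\leq\lambda$, Poincar\'e's inequality on the subcubes gives
$$|\langle h,F\rangle|\leq(\pi L)^{-1}\|\nabla F\|_2\leq2\lambda L^{-1}\|F\|_2.$$
Hence $\int_{|\zeta|\leq\lambda}|\hat h|^2\leq\min(1,4\lambda^2/L^2)$. Integrating against $\lambda^{-2}d\lambda$, we obtain $\int|\hat h|^2|\zeta|^{-1}d\zeta\leq4/L$.

Let $H$ be the row space of $X$. It is a uniformly random hyperplane. Let $h_H$ be the push-forward of $h$ by the orthogonal projection onto $H$. Then $\|X_*h\|_1=\|h_H\|_1$, and
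$$\Ex\|h_H\|_2^2=\Ex\int_H|\hat h|^2=\frac{|S^{d-2}|}{|S^{d-1}|}\int\frac{|\hat h|^2}{|\zeta|}\,d\zeta\leq\frac{4\sqrt d}L.$$
The projection of $Q$ has volume at most $\sqrt d$. Apply the Cauchy--Schwarz inequality. $\Box$

\begin{Lemma}\label{blind}
Run one batch with $(a,c)$ uniform in a cube of side $\varrho$. Let $0<\alpha\leq\varrho$ and $\Delta=9d^2\sqrt{\alpha/\varrho}$.
\begin{enumerate}
\item If $|a-a'|\leq\alpha$, the laws of $(X,z)$ given $a$ and given $a'$ differ by at most $\Delta$.
\item For each $i$, the law of $(X,z_1,\ldots,z_{i-1},a,b_i)$ changes by at most $\Delta$ when $(a,b_i)$ is translated by a vector in $[0,\alpha]^2$.
\end{enumerate}
\end{Lemma}
Proof: Put $\sigma=\sqrt{\alpha\varrho}$. Replace $b$ by $b+\beta$, with an independent $\beta\sim\mc N(0,\sigma^2I_t)$. This amounts to translating $c$ by $X^+\beta$, where $X^+=X^T(XX^T)^{-1}$. The length of the $i$-th column of $X^+$ is the reciprocal of the distance from $x_i$ to the span of the other rows. That distance has the $\chi$ law with two degrees of freedom. Hence $\Ex|X^+\beta|\leq t\sigma$, and the replacement changes the law of $(X,b)$ by at most $2d^{3/2}\sigma/\varrho$.

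After the replacement, and given $(X,a,c)$, the samples are independent. They are in the states $\bar\psi_{a,x_i\cdot c}$, where $\bar\psi_{a,b}$ has the kernel
$$\psi_{a,b}(q)\overline{\psi_{a,b}(q')}\,e^{-\sigma^2(q-q')^2/2}.$$
Let $g^2$ be the density of $\mc N(0,1/(4\sigma^2))$. Let $\bar s$ be the point of $[-1,1]$ nearest to $s$. Then $\psi_{a,b}(q)g(q-s)e^{-ia\bar s^2}$ is a purification of $\bar\psi_{a,b}$. Since $|q^2-\bar s^2|\leq2|q-s|$ for $|q|\leq1$, its derivative in $a$ has norm at most $1/\sigma$. Therefore
$$\|\bar\psi_{a,b}-\bar\psi_{a',b}\|_1\leq2|a-a'|/\sigma.$$
The distance in (1) is thus at most $4d^{3/2}\sigma/\varrho+2d\alpha/\sigma\leq\Delta$.

For (2), condition on $(X,c)$ in the modified experiment. The joint density is the product of the uniform density of $a$, the normal density of $b_i$, and the density of $(z_1,\ldots,z_{i-1})$ given $a$. The translation changes these by at most $2\alpha/\varrho$, $\alpha/\sigma$ and $2d\alpha/\sigma$. After adding $4d^{3/2}\sigma/\varrho$, the total is still at most $\Delta$. $\Box$

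\subsection{Induction on Batches}
\begin{Theorem}\label{single}
For $m\geq2$ and $E\geq16m$,
$$N_1^0(m,E,\tfrac14)\geq(2m-3)\big(\log_2\log E-C\log(m\log\log E)\big).$$
\end{Theorem}
Proof: We may assume $E\geq(12m)^2$, since otherwise the right side is negative for large $C$. Let $A$ be the largest dyadic number with $3mA^2\leq E$. Then $A\geq E^{1/4}$. Suppose that $N$ copies suffice, and put $S=\lceil N/t\rceil$. Run the protocol of Lemma \ref{reduction} in $S$ batches, with $(a,c)$ uniform in $[0,A)^{1+d}$. Define
$$\eta_s=10^{s-S-1},\qquad\lambda=(8d\,\Gamma(A)/\eta_0)^2,\qquad K_s=(3\lambda)^{ts}.$$
Let $L$ be the least dyadic number with $L\geq(9d^3K_S/\eta_0)^2$. Put $R_0=A$. Let $R_s'$ be the largest dyadic number with $(R_s')^2\leq R_s/L^{2s+2}$, and put $R_{s+1}=R_s'/L$. Then $R_{s+1}\geq\sqrt{R_s}\,L^{-s-3}$. We shall derive a contradiction from
\begin{equation}\label{room}
2^{-S}\log A\geq(4S+5)\log L.
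\end{equation}
This inequality implies $R_s\geq L^{2S+1}$ for all $s\leq S$.

Let $y$ be the record of the first $s$ batches, including the labels. Let $f_s(a,c,y)$ be the joint density, with the law of the labels absorbed into the reference measure. Let $\mathsf A_r$ average in $a$ over dyadic intervals of length $r$. Let $\mathsf C_r$ average in $c$ over dyadic cubes of side $r$. We prove two statements by induction on $s$.
\begin{itemize}
\item[$(F_s)$] There is $W_s(a,c,y)\geq0$, constant in $c$ on dyadic cubes of side $R_s$, with $\int W_s\leq K_s$ and $\int(f_s-W_s)_+\leq\eta_s$.
\item[$(H_s)$] For every dyadic $r\leq R_s$, we have $\|\mathsf C_rf_s-\mathsf A_{r/L^{2s}}\mathsf C_rf_s\|_1\leq\eta_s$.
\end{itemize}
Both hold for $s=0$, with $W_0=f_0$. Assume them for some $s<S$, and let $(X,z)$ refer to the next batch.

\begin{enumerate}
\item {\it Replacement of the density.} Fix a dyadic $r\leq R_s$. Let $[c]_r$ be the dyadic cube of side $r$ containing $c$. Put $\varrho=r/L^{2s+1}$ and $\tilde f=\mathsf A_\varrho\mathsf C_{r/L}f_s$. We claim that the laws of
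$$(y,\ a,\ [c]_r,\ X,\ Xc,\ z)$$
obtained from $f_s$ and from $\tilde f$ differ by at most $4\eta_s$. We may omit $z$, because its conditional law is determined by the other entries. Write $f_s=g+e$ with $g=\min(f_s,W_s)$. The terms $e$ and $\mathsf C_{r/L}e$ contribute at most $2\eta_s$. Apply Lemma \ref{projection} for each $(y,a,[c]_r)$. It shows that $g-\mathsf C_{r/L}g$ contributes at most $2K_s\sqrt{d/L}\leq\eta_0$. Finally, $\|\mathsf C_{r/L}f_s-\tilde f\|_1\leq\eta_s$ by $(H_s)$. The claim follows.

Under $\tilde f$, the law of $(a,c)$ given $y$ is a mixture of uniform laws on dyadic cubes of side $\varrho$. So Lemma \ref{blind} applies with $\alpha=\varrho/L$, and then $\Delta\leq\eta_0/d$.

\item {\it Proof of $(H_{s+1})$.} The function $\mathsf C_rf_{s+1}$ represents the law of $(y,a,[c]_r,X,z)$. By Lemma \ref{blind}(1), the corresponding law under $\tilde f$ moves by at most $\eta_0$ when $\mathsf A_{\varrho/L}$ is applied. By Step (1), the true law moves by at most $9\eta_s$. Since $\varrho/L=r/L^{2s+2}$, this proves $(H_{s+1})$.

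\item {\it Proof of $(F_{s+1})$.} Take $r=R_s$ and $R=R_s'$, so that $R^2\leq\varrho/L$. Let $\ell^i$ be the likelihood of the $i$-th measurement. It depends on $(y,X,z_1,\ldots,z_{i-1})$. Let $\bar\ell^i$ be its average over dyadic squares of side $R$ in the $(a,b)$ plane. Call $i$ bad if $\ell^i_{z_i}(a,b_i)>\lambda\bar\ell^i_{z_i}(a,b_i)$. Given the past and $P=(a,b_i)$, this has probability
$$h(P)=\int\ell^i_\zeta(P)\,1\{\ell^i_\zeta(P)>\lambda\bar\ell^i_\zeta(P)\}\,d\zeta.$$
On a dyadic square of side $R$, the indicator has average at most $1/\lambda$. By the Cauchy--Schwarz inequality, the integrand has average at most $2\lambda^{-1/2}M_R\ell^i_\zeta(P)$, for any $P$ in that square. Every square of side $R^2$ is covered by four dyadic squares of the same side. By Theorem \ref{flat}, the average of $h$ over it is at most $8\lambda^{-1/2}\Gamma(A)=\eta_0/d$.

Now average Lemma \ref{blind}(2) over the translations in $[0,R^2]^2$. Under $\tilde f$, each $i$ is bad with probability at most $2\eta_0/d$. Also $\Pr(\max_i\|x_i\|_1>L)\leq d^2/L\leq\eta_0$. By Step (1), outside an event of true probability at most $7\eta_s$, no $i$ is bad and all $\|x_i\|_1\leq L$.

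Let $c^*$ be the lower corner of $[c]_{R_{s+1}}$. Outside the exceptional event, $|x_i\cdot(c-c^*)|\leq R$. Define
$$W_{s+1}=W_s\prod_{i=1}^t\Big(\lambda\sum_{j=-1}^1\bar\ell^i_{z_i}(a,\ x_i\cdot c^*+jR)\Big).$$
Outside that event, the $i$-th factor is at least $\ell^i_{z_i}(a,b_i)$. Since $f_{s+1}=f_s\prod_i\ell^i_{z_i}(a,b_i)$, we get $\int(f_{s+1}-W_{s+1})_+\leq8\eta_s$. Integrating over $z_t,\ldots,z_1$ in turn gives $\int W_{s+1}\leq(3\lambda)^tK_s$. This proves $(F_{s+1})$.
\end{enumerate}

Apply $(H_S)$ with $r=L^{2S+1}$. The law of $(y,a)$ is within $\frac1{10}$ of a law whose density is constant in $a$ on dyadic intervals of length $L$. So the success probability is at most $\frac1{10}+2w/L$. This is less than $\frac12$, since $w\leq8\sqrt m\log(12tS)$ and $L\geq81d^610^{2S+2}$. We have contradicted Lemma \ref{reduction}.

Thus (\ref{room}) fails. By the definition of $L$,
$$2^{-S}\log E\leq CS^2d\,(S+\log d+\log\log E).$$
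Either $S\geq\log_2\log E$, or the right side is at most $C(m\log\log E)^3$. In both cases $S\geq\log_2\log E-C\log(m\log\log E)$. Since $N>t(S-1)$, the theorem follows. $\Box$

\section{Howe's Duality: An Isometry Theorem}
{\bf In Sections 5 and 6, put $n=m-1$ and $k=2n+1$.} Let $\mc F=L^2(\R^n)$, and let $\hat r'$ be the $2n$ canonical operators of modes $2,\ldots,m$. The space of $k$ copies is $\mc H=L^2(\R^k,\mc F^{\otimes k})$, where $q\in\R^k$ lists the values of $\hat q_1$ in the $k$ copies. A superscript $(i)$ refers to the $i$-th copy. The group $O(k)$ acts on $\mc H$ and on $\mc F^{\otimes k}$ by mixing the copies.

\subsection{Determinants and the Heisenberg Group}
For $\eta_1,\ldots,\eta_k\in\R^{2m}$, define
$$\Delta(\eta_1,\ldots,\eta_k)=\det\big(\eta_j\cdot\hat r^{(i)}\big)_{i,j}.$$
Entries in different rows commute. So this is a well-defined symmetric operator, alternating and multilinear in the $\eta_j$. {\bf Let $D$ be the determinant formed from the $k$ observables $(\hat q_1,\hat r')$.} Then $gDg^{-1}=(\det g)D$ for $g\in O(k)$.

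For $h=(a,c)\in\R\times\R^{2n}$, define $\xi_h\in\R^{2m}$ and a unitary operator $U_h$ by
$$\xi_h\cdot\hat r=\hat p_1-a\hat q_1-c\cdot\hat r',\qquad U_h=\exp\Big(\frac{ia}2|q|^2+i\sum_{j=1}^kq_j\,c\cdot\hat r'^{(j)}\Big).$$
The operators $U_h$ form a Heisenberg group, and $U_h\hat p_1^{(i)}U_h^{-1}=\xi_h\cdot\hat r^{(i)}$. For a Schwartz vector $\Phi$, put
$$\mc E\Phi(h)=\int_{\R^k}(U_h^{-1}\Phi)(q)\,dq\ \in\mc F^{\otimes k}.$$
Two properties follow at once from the Fourier transform in $q$.
\begin{itemize}
\item[(E1)] $(2\pi)^{-k}\|\mc E\Phi(h)\|^2$ is the value at $0$ of the joint density of the commuting observables $\xi_h\cdot\hat r^{(i)}$ in the vector $\Phi$.
\item[(E2)] $\mc E\big((\xi_h\cdot\hat r^{(i)})\Phi\big)(h)=0$ for each $i$.
\end{itemize}

\subsection{The Averaged Hermitian Form}
We recall the results of Kashiwara and Vergne (\cite{kv}). In this subsection, $\lambda$ and $\mu$ run over the partitions with at most $n$ parts. Under $O(k)\times Mp(2n,\R)$ and $O(2n)\times Mp(2n,\R)$ respectively,
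$$\mc F^{\otimes k}=\bigoplus_\lambda W_\lambda\otimes V_\lambda,\qquad\mc F^{\otimes2n}=\bigoplus_\mu W'_\mu\otimes V'_\mu.$$
Here $V_\lambda$ and $V'_\mu$ are the irreducible lowest weight representations with lowest $\widetilde U(n)$-types $\lambda+\frac k2$ and $\mu+n$. The irreducible representations of $O(k)$ are the $W_\lambda$ and the $W_\lambda\otimes\det$. They are pairwise inequivalent, and their restrictions to $O(2n)$ are multiplicity free.

Put $x_j=\lambda_j+\frac k2-j$ and $y_j=\mu_j+n-j$. By Harish-Chandra (\cite{hc}), every $V_\lambda$ is square integrable, and its formal degree $d_\lambda$ is proportional to $\prod_jx_j\prod_{i<j}(x_i^2-x_j^2)$. If $\mu_n>0$, then $V'_\mu$ is square integrable, and its formal degree $d'_\mu$ is given by the same expression in $y$. Comparing with Weyl's dimension formula, we obtain
\begin{equation}\label{degrees}
d_\lambda=c_1\dim W_\lambda,\qquad d'_\mu=c_2\dim W'_\mu\ \prod_jy_j\quad(\mu_n>0),
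\end{equation}
with $c_1,c_2>0$ independent of $\lambda$ and $\mu$.

{\bf Let $\Pi$ be the projection of $\mc H$ onto the sum of the $W_\lambda$-isotypic subspaces.} Then $\Pi D=D(1-\Pi)$. The proof below realizes $D$ as a self-adjoint operator, and $\Pi$ commutes with $|D|$.

\begin{Theorem}\label{isometry}
There is a constant $c_m>0$ such that for every Schwartz vector $\Phi$,
$$\int_{\R^k}\|\mc E(D\Phi)(h)\|^2\,dh=c_m\,\big\|\Pi\,|D|^{-1/2}D\Phi\big\|^2.$$
\end{Theorem}
Proof: Let $O(2n)$ be the stabilizer of the first basis vector $e\in\R^k$. Put $\mc I={\rm Ind}_{O(2n)}^{O(k)}\mc F^{\otimes k}$. A vector $\Phi\in\mc H$ corresponds to the family
$$f_s(g)=g^{-1}\Phi(s\,ge)\qquad(s>0,\ g\in O(k))$$
in $\mc I$, and $\|\Phi\|^2=C\int\|f_s\|^2s^{k-1}ds$. By Frobenius reciprocity,
$$\mc I=\bigoplus_{W,\mu}W\otimes\mc F\otimes V'_\mu.$$
The sum is over irreducible representations $W$ of $O(k)$ and over $\mu$ with $W'_\mu\subseteq W$. For $n=0$, the products over $j$ below are $1$ and the condition $\mu_n>0$ is void.

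\begin{enumerate}
\item The operator $D$ acts on $f_s(g)$ by $s(\det g)\,{\rm Pf}$, where ${\rm Pf}$ is the determinant of the operators $\hat r'$ in copies $2,\ldots,k$. The identity $\det M={\rm Pf}(M\Omega M^T)$ remains valid here, because each monomial has one entry from each row. Thus ${\rm Pf}$ is the Pfaffian of the angular momenta that generate $SO(2n)$. It is a nonzero central element of degree $n$ in the enveloping algebra, and it changes sign under a reflection. Its Harish-Chandra image is therefore a nonzero multiple of $\prod_jy_j$. This block form defines $D$ as a self-adjoint operator, with
$$|D|=Cs\prod_jy_j$$
on the $\mu$-component. In particular, $D\Phi$ has no component with $\mu_n=0$.

\item Let $\omega(c)=e^{-ic\cdot\hat r'^{(1)}}$, acting on the factor $\mc F$. Define $\mc A:\mc I\to\mc F^{\otimes k}$ by $\mc Af=\int_{O(k)}gf(g)\,dg$. In polar coordinates,
$$\mc E\Phi(a,c)=C\int_0^\infty e^{-ias^2/2}\,\mc A\,\omega(sc)f_s\ s^{k-1}ds.$$
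Apply Plancherel's theorem in $a$, and then substitute $c/s$ for $c$. Since $2n=k-1$, we obtain
\begin{equation}\label{polar}
\int\|\mc E\Phi(h)\|^2dh=C\int_0^\infty\mc B(f_s)\,s^{k-2}ds,\qquad\mc B(f)=\int_{\R^{2n}}\|\mc A\,\omega(c)f\|^2dc.
\end{equation}

\item The adjoint $(\mc A^*v)(g)=g^{-1}v$ is an isometry that commutes with $O(k)\times Mp(2n,\R)$. So the $O(k)$-isotypic subspaces are orthogonal for $\mc B$, and $\mc B$ vanishes on those of type $W_\lambda\otimes\det$. On $W_\lambda\otimes V_\lambda$ we have $\mc A^*=1\otimes\bigoplus_\mu\iota_\mu$, with intertwining operators $\iota_\mu:V_\lambda\to\mc F\otimes V'_\mu$. Averaging the projection onto $W'_\mu\subseteq W_\lambda$ over $O(k)$ gives
$$\iota_\mu^*\iota_\mu=\dim W'_\mu/\dim W_\lambda.$$
Let $\iota$ be the finite sum of the $\iota_\mu$ with $\mu_n>0$. By the orthogonality relations for the Weyl operators $\omega(c)$, the restriction of $\mc B$ to these components is the form of $(2\pi)^n\,1\otimes1\otimes\tr_{\mc F}(\iota\iota^*)$.

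\item We compute this partial trace. Take a unit vector $v\in V'_\mu$ with $\mu_n>0$. Put $Y=\iota_\mu^*(1\otimes|v\rangle\langle v|)\iota_\mu$, a positive operator on $V_\lambda$. Then $\tr\,Y=\langle v,\tr_{\mc F}(\iota\iota^*)v\rangle$. Average $Y$ over $Mp(2n,\R)$. The Schur orthogonality relations in $V_\lambda$ and in $V'_\mu$ give two values for the same integral:
$$\frac{\tr\,Y}{d_\lambda}=\int_{Mp(2n,\R)}gYg^{-1}\,dg=\frac{\iota_\mu^*\iota_\mu}{d'_\mu}.$$
The integrands are positive, so no convergence assumption is needed. By (\ref{degrees}), $\tr\,Y=C/\prod_jy_j$. In particular, the partial trace is bounded. It commutes with $Mp(2n,\R)$, so it has no entries between different $\mu$.
\end{enumerate}
Hence, on vectors with no component $\mu_n=0$, the form (\ref{polar}) is a constant multiple of the form of $\Pi|D|^{-1}$. Apply this to $D\Phi$. $\Box$

\begin{Corollary}\label{T}
There is a contraction $\mc T:\mc H\to L^2(\R^k,\mc F^{\otimes k})$ such that, for $v=|D|^{-1/2}D\Phi$ with $\Phi$ Schwartz,
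$$\mc Tv=c_m^{-1/2}\,\mc E(D\Phi),\qquad\|\mc Tv\|=\|\Pi v\|.$$
\end{Corollary}
Proof: The map $\Pi v\mapsto c_m^{-1/2}\mc E(D\Phi)$ is isometric. Extend it by continuity, then by zero on the orthogonal complement, and compose with $\Pi$. $\Box$

For $m=1$, the map $\mc T$ is essentially Kijowski's time of arrival measurement (\cite{ki}).

\section{Large Blocks: Estimation of the Covariance Matrix}
{\bf In this section the unknown state is $\rho(0,\Sigma)$, and $\R^{2m}$ carries the inner product $\eta^T\Sigma\eta'$.} Let $\sigma$ be the uniform probability measure on the lines of this Euclidean space. Let $\Sigma_0$ and $\Omega_0$ be the $k\times k$ blocks of $\Sigma$ and $\Omega$ that belong to $(\hat q_1,\hat r')$. Put $\delta=\sqrt{\det\Sigma_0}$. Expanding the two determinants gives
\begin{equation}\label{second}
\langle D^2\rangle=k!\,\det(\Sigma_0+\tfrac i2\Omega_0).
\end{equation}

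\subsection{Sampling a Line}
\begin{Definition}
Let $\Lambda>0$, and put $F_j(x)=x^j|x|^{-1/2}$ for $j=1,2$. The measurement $\mc M_\Lambda$ chooses $j\in\{1,2\}$ uniformly. On a unit vector $\Phi\in\mc H$, it returns the line $\R\xi_h$ with subprobability density
$$\big\|\big(\mc T\,F_j(D/\Lambda)\,1_{|D|\leq\Lambda}\,\Phi\big)(h)\big\|^2.$$
With the remaining probability it reports failure.
\end{Definition}
This is a POVM, because the operator applied to $\Phi$ is a contraction.

\begin{Proposition}\label{line}
Suppose that $\langle D^2\rangle\geq\gamma\delta^2$ with $\gamma>0$. Put $\lambda=\Lambda/\delta$. There are $c,C,\lambda_0>0$, depending only on $m$ and $\gamma$, with the following property. For $\lambda\geq\lambda_0$, the subprobability law of the line returned by $\mc M_\Lambda$ has mass at least $c\lambda^{-3}$. It is bounded by $C\sigma+\nu'$, where the measure $\nu'$ has mass at most $C\lambda^{-4}$.
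\end{Proposition}
Proof: Let $\Psi$ be a Gaussian purification of $\rho(0,\Sigma)^{\otimes k}$. It is a Schwartz vector, and Corollary \ref{T} applies with the purifying variables as parameters. Choose an orthonormal basis $e_0,\ldots,e_k$ of $\R^{2m}$ such that $e_1,\ldots,e_k$ span the observables $(\hat q_1,\hat r')$. With a suitable orientation, $D=\delta\Delta_0$, where $\Delta_0=\Delta(e_1,\ldots,e_k)$. For some $s>0$ we have
$$\xi_h=s\Big(e_0+\sum_{j=1}^ku_je_j\Big),\qquad dh=s^k\delta^{-1}du,$$
where $h\mapsto u$ is an affine bijection. The two-point functions of unit vectors have modulus at most $1$. By Wick's theorem, each moment of $\Delta_0$ is bounded independently of $\Sigma$.

First omit the cutoff and the powers of $\lambda$. Let $\nu_j$ be the measure
$$\|\mc TF_j(\Delta_0)\Psi(h)\|^2\,dh=c_m^{-1}s^k\,\|\mc E(\Delta_0^j\Psi)(h)\|^2\,du.$$
Fix $h$, and put $\xi=\xi_h/|\xi_h|$. Let $e_1',\ldots,e_k'$ be an orthonormal basis of $\xi^\perp$. Modulo exterior multiples of $\xi$,
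$$e_1\wedge\cdots\wedge e_k=\pm(1+|u|^2)^{-1/2}\,e_1'\wedge\cdots\wedge e_k'.$$
By (E2), a determinant with a column $\xi$ contributes nothing to $\mc E(\cdot)(h)$. Therefore
$$\mc E(\Delta_0^j\Psi)(h)=\pm(1+|u|^2)^{-1/2}\,\mc E(Q\Psi)(h),\qquad Q=\Delta(e'_1,\ldots,e'_k)\,\Delta_0^{j-1}.$$
Consider the joint density of the observables $\xi\cdot\hat r^{(i)}$ in the vector $Q\Psi$. By Wick's theorem, its Fourier transform is $e^{-|t|^2/2}$ times a polynomial in $t$ of bounded degree with bounded coefficients. So this density is bounded. By (E1), $\|\mc E(Q\Psi)(h)\|^2\leq C|\xi_h|^{-k}$. Hence
$$\nu_j\leq C(1+|u|^2)^{-(k+2)/2}du\leq C\sigma,$$
since $\sigma$ has density proportional to $(1+|u|^2)^{-(k+1)/2}$.

By Corollary \ref{T} and $\Pi D=D(1-\Pi)$, the mass of $\nu_1+\nu_2$ is
$$\langle|\Delta_0|(1-\Pi)\rangle+\langle|\Delta_0|^3\Pi\rangle\geq\langle\min(|\Delta_0|,|\Delta_0|^3)\rangle.$$
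This is bounded below by the Paley--Zygmund inequality, because $\langle\Delta_0^2\rangle\geq\gamma$ and $\langle\Delta_0^4\rangle\leq C$.

The actual law is $\frac12(\lambda^{-1}\nu_1^\lambda+\lambda^{-3}\nu_2^\lambda)$, where $\nu_j^\lambda$ is defined like $\nu_j$ with the cutoff $|\Delta_0|\leq\lambda$. Define $\nu_j'$ with the cutoff $|\Delta_0|>\lambda$. The moment bounds show that $\nu_j'$ has mass at most $C\lambda^{-4}$. Since $\nu_j^\lambda\leq2\nu_j+2\nu_j'$ and $\nu_j\leq2\nu_j^\lambda+2\nu_j'$, both assertions follow. $\Box$

\subsection{Adding Noise}
The hypothesis of Proposition \ref{line} fails for pure states when $m\geq2$. It can be restored by a random displacement. Let $\Sigma'$ be the covariance matrix of $\hat r'$.

\begin{Lemma}\label{heat}
Let $m\geq2$ and $\Sigma'\leq\Theta\leq K\Sigma'$. Put $\tilde\Sigma=\Sigma+(0\oplus\Theta^\vee)$. Then $\Sigma\leq\tilde\Sigma\leq2\Sigma$, and $\rho(0,\tilde\Sigma)$ satisfies the hypothesis of Proposition \ref{line} with $\gamma$ depending only on $m$ and $K$.
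\end{Lemma}
Proof: We have $0\oplus\Theta^{-1}\leq0\oplus\Sigma'^{-1}\leq\Sigma^{-1}$. Thus $0\oplus\Theta^\vee\leq\Sigma^\vee\leq\Sigma$.

Let $\Sigma''$ be the Schur complement of the $\hat q_1$ entry in $\Sigma_0$. Let $\Omega'$ be the symplectic matrix for $\hat r'$. Since $\hat q_1$ commutes with $\hat r'$, we have $\Sigma''+\frac i2\Omega'\geq0$. By (\ref{second}), it is enough to prove
\begin{equation}\label{gap}
\Sigma''+\tfrac i2\Omega'+\Theta^\vee\geq\min\big(\tfrac1{200},\tfrac1{4K}\big)\,\Sigma''.
\end{equation}
Multiply on both sides by $\Sigma''^{-1/2}$. The first two terms become $I+iJ$, with $J$ real antisymmetric and $\|J\|\leq1$. The matrix $\Sigma'-\Sigma''$ is positive semidefinite of rank at most one. So the third term becomes at least $K^{-1}J(I-ee^T)J^T$, for some real unit vector $e$.

Let $z\in\mathbb C^{2n}$ be a unit vector, for the standard norm, with $z^*(I+iJ)z\leq\frac1{200}$. Since $0\leq I+iJ\leq2$, we have $|Jz-iz|\leq0.1$. As $z^TJz=0$, it follows that $|z^Tz|\leq0.1$. Hence $|e^Tz|^2\leq\frac12(1+|z^Tz|)\leq0.55$, and
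$$|(I-ee^T)Jz|\geq\sqrt{0.45}-0.1\geq\tfrac12.$$
This proves (\ref{gap}). $\Box$

\subsection{Estimation up to a Constant Factor}
\begin{Theorem}\label{coarse}
Let $m\geq1$ and $\beta>0$. There are $K$ and $N$, depending only on $m$ and $\beta$, and a $(2m-1)$-copy protocol with $N$ copies, with the following property. For every centered Gaussian state $\rho(0,\Sigma)$, the output $\Theta$ satisfies $\Sigma\leq\Theta\leq K\Sigma$ with probability at least $1-\beta$.
\end{Theorem}
Proof: We use induction on $m$. All constants depend only on $m$ and $\beta$. Each of the following steps is arranged to fail with probability at most $\beta/4$.
\begin{enumerate}
\item If $m\geq2$, apply the induction hypothesis to modes $2,\ldots,m$. Displace every later copy independently, as in Lemma \ref{heat}. This changes $\Sigma$ by a factor of at most $2$. So we may assume $\langle D^2\rangle\geq\gamma\delta^2$. For $m=1$ this already holds with $\gamma=1$.

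\item Measure $D$ on a bounded number of blocks and average the squares. Since $\langle D^4\rangle\leq C\delta^4$, Chebyshev's inequality provides $\hat\delta$ with $\delta\leq\hat\delta\leq C\delta$.

\item Let $\lambda_1$ be a large constant and $\Lambda=\lambda_1\hat\delta$. By Proposition \ref{line}, the law of a line returned by $\mc M_\Lambda$, conditioned on success, is the sum of a measure bounded by $C\lambda_1^3\sigma$ and a measure of mass at most $C/\lambda_1$. Fix $\lambda_1$ so that $(2m+1)C/\lambda_1\leq\beta/12$. A bounded number of blocks then gives $2m+1$ independent lines $l_0,\ldots,l_{2m}$, except with probability $\beta/12$.

If these lines are in general position, choose nonzero $\xi_j\in l_j$ with $\sum_j\xi_j=0$. The choice is unique up to a common scalar. Let $\Theta_0$ be the inner product for which $\xi_1,\ldots,\xi_{2m}$ are orthonormal. This construction commutes with linear changes of coordinates. In $\Sigma$-orthonormal coordinates, the condition number of $\Theta_0$ is therefore a fixed function of the lines, and it is finite $\sigma^{\otimes(2m+1)}$-almost everywhere. Choose $K_1$ so that it exceeds $K_1$ only on a set of measure at most $(C\lambda_1^3)^{-2m-1}\beta/12$. Except with probability $\beta/4$, we obtain $\alpha\Sigma\leq\Theta_0\leq K_1\alpha\Sigma$ for some unknown $\alpha>0$.

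\item Measure $\xi_1\cdot\hat r$ on a bounded number of copies, to find $\xi_1^T\Sigma\xi_1$ within a factor of $2$. This determines $\alpha$ within a bounded factor. Let $\Theta$ be the corresponding multiple of $\Theta_0$. $\Box$
\end{enumerate}

\section{Sample Complexity of Gaussian Tomography}
\subsection{The Threshold}
Proof of Theorem \ref{main1}: Part (1) and its centered version follow from Theorem \ref{small}. For (2), mix $2m$ copies by an orthogonal matrix whose first row is constant and positive. This transforms $\rho(\mu,\Sigma)^{\otimes2m}$ into
$$\rho(\sqrt{2m}\,\mu,\Sigma)\otimes\rho(0,\Sigma)^{\otimes(2m-1)}.$$
For centered states this step is omitted. Apply Theorem \ref{coarse} with $\beta=0.1$. By Lemma \ref{mean}, we obtain a pure covariance matrix bounded by $\sqrt K\,\Sigma$, where $K$ depends only on $m$. Theorem \ref{bmem} completes the tomography with $Cm^3/\eps^2+C_m$ single copies. $\Box$

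\subsection{Single Copy Measurements}
Proof of Theorem \ref{main2}: The lower bounds are Theorems \ref{small} and \ref{single}. For the upper bound, we run the unsqueezing iteration of \cite{bmem} with $2m+1$ copies per round, and control it in expectation.

Let $V$ be a known pure covariance matrix, and let $\kappa$ be the least number with $V\leq\kappa\Sigma$. Initially $V=\frac12I$ and $\kappa\leq4E$. Draw $2m+1$ samples from $\mc N(\mu,\Sigma+V)$. Their scatter matrix about the sample mean has the law of
$$\Theta=(\Sigma+V)^{1/2}GG^T(\Sigma+V)^{1/2},$$
where $G$ is a $2m\times2m$ standard normal matrix. Replace $V$ by $\Theta\#\Theta^\vee$. By Lemma \ref{mean}, the new value $\kappa'$ is at most ${\rm cond}(G)\sqrt{1+\kappa}$. Since $\Ex\log{\rm cond}(G)\leq C\log(2m)$ (\cite{ed}),
$$\Ex\log(1+\kappa')\leq\tfrac12\Ex\log(1+\kappa)+C\log(2m).$$
After $\lceil\log_2\log E\rceil$ rounds, Markov's inequality gives $\kappa\leq(2m)^C$ with probability at least $0.9$. Theorem \ref{bmem} then needs $O(m^3/\eps^2)$ further copies. $\Box$

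\begin{Corollary}\label{theta}
There are absolute constants $m_0$ and $\eps_0>0$ such that for $m\geq m_0$, $0<\eps\leq\eps_0$ and $E\geq16m$, both $N_1(m,E,\eps)$ and $N_1^0(m,E,\eps)$ are
$$\Theta\big(m^3/\eps^2+m\log\log E\big).$$
\end{Corollary}
Proof: By Theorem 1 of \cite{cmmp}, for large $m$ and small $\eps$, adaptive single copy protocols need $\Omega(m^3/\eps^2)$ copies, even for centered states with $\Sigma\leq(\frac12+O(\frac1m))I$. Such states have energy at most $16m$. This gives the lower bound when $\log\log E\leq m^2$. When $\log\log E>m^2$, Theorem \ref{main2} supplies the term $m\log\log E$. The upper bound is also in Theorem \ref{main2}. $\Box$

\end{document}
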